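# Are fully grown Extra-Trees consistent?

Claude

*Autonomous unpublished manuscript*

**Abstract.** With their default parameters, Extremely Randomized Trees (Extra-Trees) use the whole sample in every tree, choose their cuts with the responses, and stop only when a leaf holds a bounded number of points. Existing consistency theorems for forests in fixed dimension give up at least one of these three features. We prove that the unmodified regression algorithm is consistent in every dimension $d\ge2$, for every continuous regression function, under symmetric noise and mild regularity conditions. The result holds for any number of candidate cuts and any fixed leaf size, including the case in which the forest interpolates the data. The starting point is a mechanism found by Arnould, Boyer and Scornet for median forests: the cells of two independent trees have very different shapes, and hence barely overlap. We show that this remains true when both trees fit the same noise, and that the noise they select then averages out.

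## 1 Introduction

Extra-Trees [8] are a standard alternative to Breiman's random forests (RF) [4]. At each node, the algorithm draws one random threshold on each of $K$ coordinates and keeps the cut that best fits the responses. There is no resampling. In regression, the default is $K=d$, and a node is split whenever it holds at least five points [8], or at least two in scikit-learn.

Whether this procedure is consistent has remained open. Louppe [10] discusses the question for the totally randomized case $K=1$, where the available arguments need early stopping. The closest result is due to Blum et al. [3]. They prove consistency for Extra-Trees of depth less than $c\log n$, under symmetric noise and an impurity decrease condition on the regression function. In that regime each tree is already consistent. At full depth no tree is, and consistency can only come from averaging.

The same gap appears throughout RF theory, as Friedberg et al. [6] point out. Scornet et al. [13] treat fully grown trees in additive models, with subsamples of size $o(n/\log n)$ and an unverified decorrelation hypothesis. Wager and Athey [14] use subsampling and honesty, and Bettinger and Portier [2] use small bootstrap samples. On the negative side, Chetverikov et al. [5] show that Breiman's RF with a fixed node size is inconsistent when $d=1$.

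A way around subsampling was found by Arnould, Boyer and Scornet [1], who proved that interpolating median RF are consistent. They bound the variance by the volume of the intersection of two independent cells. This volume is small because the two trees do not cut each coordinate equally often. Their cuts ignore the responses, so the numbers of cuts are multinomial and the weights are independent of the noise. Both properties fail for Extra-Trees, which they do not study. Two trees fitted to the same noise could be drawn to the same leaf, and even disjoint leaves could carry correlated errors.

**Contributions and outline.** We prove that fully grown Extra-Trees are consistent, in four stages.

- *Cells of one tree* (Section 3). The data in a selected cell stay at bounded relative entropy from a Poisson sample, at any depth. Consequently, cuts are stable and cells shrink.
- *White-noise trees* (Section 4). A Gaussian version of the tree has exact renewal times. It follows that the past of a tree has only a bounded effect on the expected evolution of its shape.
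- *Overlap of two trees* (Section 5.1). The shapes of two trees grown on the same data separate, so their leaves rarely share a point.
- *Consistency* (Section 5.2). A local change of sign of the noise reverses the error of one tree and leaves the other unchanged. This gives the main result, Theorem 5.3.

To our knowledge, this is the first consistency theorem in fixed dimension for a forest with response-dependent cuts and bounded leaves, grown on the whole sample (Table 1). All proofs are in Appendix A.

| Forest | Cuts use the responses | Bounded leaves | Whole sample | Regression function |
|---|---|---|---|---|
| Breiman [13, Thm 2] | yes | yes | no | additive (plus a hypothesis on the trees) |
| Honest [14] | on separate data | yes | no | Lipschitz |
| Median [1] | no | yes | yes | bounded derivatives |
| Extra-Trees [3] | yes | no | yes | impurity decrease |
| Extra-Trees, Theorem 5.3 | yes | yes | yes | continuous |

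*Table 1: Consistency results for forests.*

## 2 Setting

**Framework.** The training set $\mathcal D_n$ consists of $n$ independent copies $(X_i,Y_i)$ of $(X,Y)$, where $Y=f^\star(X)+\varepsilon$. Throughout, $d\ge2$ is fixed and we assume:

**(H)** The input $X$ has a continuous positive density $p$ on $[0,1]^d$, and $f^\star$ is continuous. The noise $\varepsilon$ is independent of $X$, centered and atomless, and $\mathbb Ee^{c|\varepsilon|}<\infty$ for some $c>0$.

By scaling, we take $\mathbb V[\varepsilon]=1$.

**Definition 2.1** (Consistency). A sequence of estimators $f_n$ is consistent if $\mathcal R(f_n):=\mathbb E[(f_n(X)-f^\star(X))^2]\to0$.

**Estimator.** Fix $K\in\{1,\dots,d\}$ and $n_{\min}\ge2$. If a cut divides the $N$ points of a node into groups of sizes $N_L$ and $N_R$, its *signed score* is
$$T=\sqrt{N_LN_R/N}\,(\bar Y_L-\bar Y_R).$$
Its *score* is $|T|$, and $T^2$ is the decrease in the sum of squares.

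A node with fewer than $n_{\min}$ points is a leaf. At any other node, $K$ distinct coordinates are drawn uniformly. On each of them, a threshold is drawn uniformly between the extreme values of the points in the node. The candidate with the highest score *wins*, and ties go to the first one drawn. The tree predicts the mean response in the leaf of $x$, written $\sum_iW_{ni}(x,\Theta)Y_i$, where $\Theta$ collects the random draws.

The forest $f_{M,n}$ averages $M$ trees with independent draws, and $f_{\infty,n}$ is the expectation over $\Theta$. For $n_{\min}=2$, both interpolate the data.

Since $p$ is bounded, it suffices to prove our results for a *uniform* test point $X$, independent of everything else. We use this convention from now on.

## 3 Cells of one tree

It is convenient to work with a tree that never stops. Give every vertex of the infinite binary tree an independent *mark* $((j_1,u_1),\dots,(j_K,u_K))$, made of distinct uniform coordinates and independent uniform variables on $(0,1)$. The candidate $(j,u)$ cuts side $j$ of the cell at relative position $u$. Its score is set to zero if one part holds no data. Always applying the best candidate defines the *box tree*.

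An Extra-Tree can be built from the same marks, by redrawing any threshold that leaves one part empty. The two trees agree along a branch until such a threshold, or a node with fewer than $n_{\min}$ points, is met.

The *path* is the sequence of nodes of the box tree that contain $X$. The *size* of a box $A$ is $m(A)=n|A|$. For an integer $0\le\ell\le\lceil\log n\rceil$, let $A_\ell$ be the first node on the path with size at most $e^\ell$. We call it the cell at *level* $\ell$, so levels decrease along the path. *Band* $\ell$ consists of the nodes with size in $(e^{\ell-1},e^\ell]$.

### 3.1 Selection bias

Let $\Pi_A$ be the law of a Poisson sample in $A$, with intensity $np$ and responses drawn from the model. Consider two box trees grown on $\mathcal D_n$ with independent marks. Let $\Xi_\ell$ record the marks and winners at all their nodes of size greater than $e^\ell$. Put $q_\ell=1+e^\ell(\log n)/n$. Then $q_\ell\le C(1+\ell)$, and $q_\ell\to1$ for fixed $\ell$.

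**Lemma 3.1** (Information used by the trees).

1. The mutual information satisfies $I(\Xi_\ell;\mathcal D_n)\le Cne^{-\ell}$.
2. Let $(\Xi,\mathcal D_n)$ be independent of $X$, and let $\Xi$ determine a family of disjoint boxes of size at most $e^\ell$. If $X$ lies in a box $A$ of the family, let $h$ be the relative entropy with respect to $\Pi_A$ of the law, given $\Xi$, of the data in $A$. Otherwise let $h=0$. Then
$$\mathbb Eh\le e^\ell\,\big(I(\Xi;\mathcal D_n)+1+\log n\big)/n.$$
3. For each box $A$ in band $\ell\ge1$, let $E_A$ be an event on the data in $A$ with $\Pi_A(E_A)\le e^{-y}$. The expected number of path nodes $A$ in that band for which $E_A$ occurs is at most $C\sqrt{q_\ell/y}$.

Thus an event that is rare in a fixed box remains rare in the box selected by the tree. Controlling selection bias by mutual information is an idea of Russo and Zou [12]. Here the whole partition uses a bounded number of bits *per cell*, so the bound does not deteriorate with depth.

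### 3.2 Stability and diameter

A node $A$ is *$\eta$-regular* if each of its candidates leaves at least $\eta m(A)$ points on each side, and any two of their scores differ by more than $\eta$. It is *regular* if this holds with $\eta=m(A)^{-1/20}$.

**Lemma 3.2** (Near ties are rare). For $e^{-\ell/20}\le\eta\le1$, the expected number of path nodes in band $\ell\ge1$ that are not $\eta$-regular is at most $C\sqrt{q_\ell}\,\eta^{1/20}$. Hence, with probability at least $1-Ce^{-c\ell}$, all path nodes of size greater than $e^\ell$ are regular and $A_\ell$ is a node of the Extra-Tree.

**Proposition 3.3** (Cells shrink). For each fixed $\ell$, $\operatorname{diam}A_\ell\to0$ in probability.

No structural condition on $f^\star$ is needed. Once a side is very short, its scores are pure noise, and the long sides have a positive chance of winning.

## 4 White-noise trees

The *shape* of a box is
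$$Z(A)=\log\frac{\text{length of side }1}{\text{length of side }2}.$$
If the cuts ignored the data, $Z$ would be a centered random walk along the path. This section provides a substitute for that property.

In a small cell with many points, the scores are close to Gaussian. Let $\mathsf W$ be a white noise on $[0,1]^d$. For a candidate $(j,u)$ at $A$ with left part $L$, set
$$\varphi_{A,j,u}=\frac{\mathbf 1_L-u\mathbf 1_A}{\sqrt{|A|u(1-u)}}.$$
The *white-noise tree* is the box tree with signed scores $\mathsf W(\varphi_{A,j,u})$. Let $\Delta_v$ be the change in $Z$ between the first path node of volume at most $v$ and the first of volume at most $v/e$.

**Proposition 4.1** (Loss of memory). Grow this tree on a field whose law has relative entropy at most $h$ with respect to white noise. For every odd function $\psi$ with $|\psi|\le1$, every $s\ge1$ and every $v\le e^{-s}$,
$$\mathbb E\big|\mathbb E[\psi(\Delta_v)\mid X]\big|\le C(1+h)s^{-29}.$$

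The exponent is simply one that suffices below. Conditioning on the exact position of $X$ matters, because a second tree reveals information about that position.

We now return to the real data. A sequence, indexed by $n$, of variables $\Xi$ and $\Xi$-measurable partitions into boxes is an *admissible start at level $\ell$*, with constant $C_0$, if:

- $(\Xi,\mathcal D_n)$ is independent of $X$, and $I(\Xi;\mathcal D_n)\le C_0ne^{-\ell}$;
- all cells have size at most $e^\ell$;
- the cell $A$ containing $X$ satisfies $\mathbb P(m(A)<e^{\ell-y})\le C_0e^{-y}$ for all $y\ge0$, and $\operatorname{diam}A\to0$ in probability.

**Proposition 4.2** (Bounded drift). From the cells of an admissible start, grow box trees with fresh marks, and let $A_0\subset A$ be the resulting cell of $X$ at level $0$. Then
$$\limsup_{n\to\infty}\big\|\mathbb E[Z(A_0)-Z(A)\mid\Xi,X]\big\|_4\le C,$$
where $C$ may depend on $C_0$ but not on $\ell$.

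## 5 Extra-Trees forests

### 5.1 Overlap of two trees

Primes refer to a second tree, grown on the same data with independent marks.

**Theorem 5.1** (Shapes separate). For each fixed $\ell$, $|Z(A_\ell)-Z(A'_\ell)|\to\infty$ in probability.

This replaces the multinomial estimate used in [1]. As there, different shapes imply a small overlap.

**Corollary 5.2** (Weights spread out). For each fixed $\ell$, the probability that $A_\ell\cap A'_\ell$ contains a training point tends to zero. Moreover,
$$\mathbb E\sum_{i=1}^n\big(\mathbb E_\Theta W_{ni}(X,\Theta)\big)^2\longrightarrow0.$$

### 5.2 Consistency

**Theorem 5.3.** Let $d\ge2$, $1\le K\le d$ and $n_{\min}\ge2$. Assume (H), and that $\varepsilon$ and $-\varepsilon$ have the same law. Then
$$\mathcal R(f_{\infty,n})\to0\qquad\text{and}\qquad\mathcal R(f_{M,n})\le\mathcal R(f_{\infty,n})+C/M.$$
In particular, $f_{M_n,n}$ is consistent whenever $M_n\to\infty$. For $K=1$, the assumptions on the noise can be replaced by $\mathbb E[\varepsilon\mid X]=0$ and $\mathbb V[\varepsilon\mid X]\le\sigma^2$.

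The theorem covers Gaussian noise and both default settings mentioned in the introduction. For $K\ge2$ it does not follow from Corollary 5.2 alone, since the weights depend on the noise. A global change of sign shows that such forests are unbiased when $f^\star$ is constant (see [5]). Our proof changes the signs in one small cell only, which controls the bias and the covariance between trees together.

**Remark 5.4.** The condition $d\ge2$ is necessary. If $d=1$, every tree averages points taken among the $n_{\min}$ nearest neighbors on each side of $X$. With probability bounded away from zero, all their noise values exceed a fixed positive constant. The forest is therefore inconsistent.

## 6 Conclusion

Under symmetric noise and (H), fully grown Extra-Trees are consistent exactly when $d\ge2$. Random thresholds alone provide enough diversity, even when every coordinate is examined at every node.

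Our proof gives no rate of convergence. For $K\ge2$ and asymmetric noise, Corollary 5.2 still holds, but we do not decide whether a bias remains. The argument does not cover Breiman's RF, whose cuts are selected among an unbounded number of candidates.

## A Proofs

### A.1 Reminders and notations

The constants $c,C>0$ depend only on the model and on $K,n_{\min}$. They may change from line to line.

**Scores.** Given the inputs, a signed score is a linear form in the responses. Its coefficients have zero sum and unit Euclidean norm. They are constant on each side of the cut, with absolute values at most $N_L^{-1/2}$ and $N_R^{-1/2}$. The function $f^\star$ therefore contributes at most $\sqrt N\operatorname{osc}_Af^\star$.

**Entropy.** If $\nu$ is a product measure, $\mathrm{KL}(\mu\|\nu)$ is at least the sum of the relative entropies of the marginals. For any $\mu,\nu$,
$$\nu(E)\le e^{-y}\quad\Longrightarrow\quad\mu(E)\le\frac{\mathrm{KL}(\mu\|\nu)+\log2}{y}.\tag{1}$$

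**Geometry.** Given the data and the path down to a node, $X$ is uniform in that node and the mark is fresh. Whichever candidate wins, the volume ratio $\rho$ of the next step satisfies, conditionally,
$$\mathbb P(\rho\le2/3)\ge3^{-K},\qquad\mathbb P(\rho\le y)\le Ky^2.$$
The first bound comes from marks with all $u_i\in[1/3,2/3]$, and the second from a union bound. The following consequences hold for any scores.

- **(G1)** The number of path nodes in $w$ consecutive bands exceeds $Cw+y$ with probability at most $e^{-cy}$, also conditionally on the past.
- **(G2)** The overshoot $O_\ell=\ell-\log m(A_\ell)$ satisfies $\mathbb P(O_\ell>y)\le Ce^{-y}$. To see this, sum the second bound over the bands above $\ell$, using (G1).
- **(G3)** With probability at least $1-Ce^{-cw}$, a run of $cw$ steps divides the volume by less than $e^{w/2}$. This follows from $\mathbb E\rho^{-1}\le C$. By (G2), $w$ consecutive bands then contain at least $cw$ path nodes, with a probability of the same form.

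Given the data and the tree, a fixed training point lies in $A_\ell$ with probability at most $e^\ell/n$. Hence, for $g\ge0$,
$$\mathbb E\sum_{X_i\in A_\ell}g(\varepsilon_i)\le e^\ell\,\mathbb Eg(\varepsilon).\tag{2}$$

### A.2 Proofs of Section 3 (Cells of one tree)

#### A.2.1 Proof of Lemma 3.1 (Information used by the trees)

The expected number of nodes of size greater than $e^\ell$ equals the expected sum of $1/|A|$ over such nodes on the path. By (G1), it is at most $Cne^{-\ell}$. Reveal these nodes one at a time. Each mark is independent of the data and of everything revealed before, and each winner takes at most $K$ values. The chain rule gives the first statement.

As a point configuration, $\mathcal D_n$ is a Poisson sample conditioned to have $n$ points. Its relative entropy with respect to $\Pi=\Pi_{[0,1]^d}$ is $-\log\mathbb P(\mathrm{Poisson}(n)=n)\le1+\log n$. Thus
$$\mathbb E\,\mathrm{KL}\big(\mathrm{Law}(\mathcal D_n\mid\Xi)\,\|\,\Pi\big)\le I(\Xi;\mathcal D_n)+1+\log n.$$
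The measure $\Pi$ is a product over disjoint boxes, and $X$ falls in each box with probability at most $e^\ell/n$. This proves the second statement.

Finally, take the $i$-th node in band $\ell$ on every branch that has one. These nodes are disjoint and determined by $\Xi_{\ell-1}$. By (G1), (1) and the first two statements, the probability that the path has an $i$-th such node $A$ and that $E_A$ occurs is at most
$$C\min(e^{-ci},q_\ell/y)\le Ce^{-ci/2}\sqrt{q_\ell/y}.$$
Sum over $i$. ∎

#### A.2.2 Proof of Lemma 3.2 (Near ties)

We may assume that $\eta$ is small. Fix a box $A$ in band $\ell$, so that $m=m(A)\ge\eta^{-20}/e$, and work under $\Pi_A$.

By Chernoff's bound on a grid of mesh about $\eta/2$, with probability at least $1-e^{-1/\eta}$ every slab of relative width $x\ge\eta$ holds between $cxm$ and $Cxm$ points. Condition on such inputs. The requirement on the numbers of points then fails only for marks of total probability $C\eta$.

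Put $k=\lceil\eta^{-1/4}\rceil$. Fix a candidate $(j',u')$, a coordinate $j$ and $u_0\in(0,1/k)$. Call $i\in\{1,\dots,k-2\}$ a *hit* if the scores of $(j,u_0+i/k)$ and $(j',u')$ are within $\eta$.

Consider the noise part of the signed score of $(j',u')$, and the total noise in $A$ divided by $\sqrt N$. Both are at most $1/\eta$ in absolute value, except with probability $Ce^{-c/\eta}$. Rounding them to multiples of $\eta$ leaves $C\eta^{-4}$ possibilities. For each possibility, a hit at $i$ forces the sum of the noise to the left of $u_0+i/k$ into two prescribed intervals of length $C\eta\sqrt m$.

These sums have independent increments, each with at least $cm/k$ terms. By the Berry–Esseen theorem, each sum falls in its intervals with probability at most $C\eta\sqrt k$, given the previous ones. The probability of at least $r=\lceil\sqrt k\rceil$ hits is thus at most
$$C\eta^{-4}\big(C\eta k^{3/2}\big)^r+Ce^{-c/\eta}\le\eta^2\exp(-\eta^{-1/10}).$$

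Average over $u_0$, $u'$ and the coordinates, and apply Markov's inequality. Outside an event $E_A$ with $\Pi_A(E_A)\le\exp(-\eta^{-1/10})$, a fresh mark fails to be $\eta$-regular with probability at most $C(\eta+k^{-1/2})\le C\eta^{1/8}$. Lemma 3.1(3) and (G1) give the first claim. For the second, take $\eta=e^{-(i-1)/20}$ in band $i$ and sum over $i>\ell$. ∎

#### A.2.3 Proof of Proposition 3.3 (Cells shrink)

**Lemma A.1.** For each $\beta\in(0,1)$ there are $c_\beta,m_\beta>0$ with the following property. For each $\bar m$ there is $\delta>0$ such that, under $\Pi_A$ with $m_\beta\le m(A)\le\bar m$:

- (a) for all $j$ and $u\in[1/3,2/3]$, the score of $(j,u)$ exceeds $\beta$ with probability at least $1-C\beta$;
- (b) if side $j$ is shorter than $\delta$, then with probability at least $1-\beta$, the set of $u$ for which $(j,u)$ has score below $\beta$ has measure at least $c_\beta$.

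*Proof.* Part (a) is the Berry–Esseen theorem, applied given the inputs.

For (b), suppose first that $p$ and $f^\star$ do not depend on $x_j$ in $A$. The $j$-th coordinates are then uniform and independent of the responses. Take any sequence of such models with $m(A)\to\infty$. Along a subsequence, the variance of a response tends to some $s^2\in[1,1+\|f^\star\|_\infty^2]$. By Lindeberg's theorem, the signed scores converge in finite-dimensional distributions to $s\,b(u)/\sqrt{u(1-u)}$, where $b$ is a Brownian bridge.

By Fubini's theorem, all moments of the measure of $\{u:\text{score}<\beta/2\}$ converge. This bounded variable therefore converges in law. Its limit is almost surely positive, because $b$ is continuous and has a zero in $(0,1)$. This yields uniform constants $c_\beta,m_\beta$, with failure probability at most $\beta/2$.

In general, freeze $x_j$ in $p$ and $f^\star$. As $\delta\to0$ with $m(A)\le\bar m$, this changes the law of the inputs by $o(1)$ in total variation. It changes all scores by $o(1)$ in probability, uniformly in $u$. ∎

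Fix $\delta_0,\beta>0$, both small. Since the cells are nested, we may increase $\ell$ so that $e^\ell\ge m_\beta$. We define $\delta_1>\delta_2>\cdots$ recursively. Given $\delta_i$, choose a large integer $w$. Take $\delta<\delta_i$ from Lemma A.1 with $\bar m=e^{\ell+w}$, and set $\delta_{i+1}=\delta e^{-2w}/2$.

Call a path node in bands $\ell+1,\dots,\ell+w$ *polarized* if it has a side longer than $\delta_i$ and no side with length in $[\delta,\delta_i]$. Call a cut *useful* if it divides a side longer than $\delta_i$ at some $u\in[1/3,2/3]$. A path has at most $C\log(e/\delta_i)$ useful cuts.

Outside an event of $\Pi_A$-probability $C\beta$, a polarized node has a useful cut with probability at least some $c'_\beta>0$, given the data. Indeed, by Lemma A.1 we may require that:

- the first candidate lies on a long side and has score above $\beta$;
- all candidates on long sides have $u\in[1/3,2/3]$;
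- all candidates on short sides have score below $\beta$.

By Lemma 3.1(3), for large $n$ the expected number of polarized nodes is at most
$$C\log(e/\delta_i)/c'_\beta+Cw(\log1/\beta)^{-1/2}.$$

Suppose that $A_\ell$ has a side longer than $\delta_0$, has none in $(\delta_{i+1},\delta_i]$, and satisfies $O_\ell\le w$. Then all path nodes in the $w$ bands are polarized. Choose $w$ large and use (G2), (G3) and Markov's inequality. The first two conditions then hold together with probability at most $C(\log1/\beta)^{-1/2}$.

For each $n$, one of the first $I$ intervals $(\delta_{i+1},\delta_i]$ contains a side length of $A_\ell$ with probability at most $d/I$. Hence
$$\limsup_n\mathbb P(A_\ell\text{ has a side longer than }\delta_0)\le d/I+C(\log1/\beta)^{-1/2}.$$
Let $I\to\infty$ and $\beta\to0$. ∎

### A.3 Proofs of Section 4 (White-noise trees)

#### A.3.1 A renewal lemma

A *$j$-knot* of a node is an earlier candidate threshold on coordinate $j$ that lies strictly inside side $j$. For a box $B$ with $N$ knots, let $H_B$ be the space of sums of one-coordinate step functions on $B$ that jump only at knots. Its dimension is $1+N$.

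**Lemma A.2.** Start the white-noise tree from a box $B$ with $N$ knots, with $X$ uniform in $B$. Condition on the projection of $\mathsf W$ on $H_B$, and let $V$ be its squared norm. For odd $\psi$ with $|\psi|\le1$ and $v\le e^{-s}|B|$,
$$\mathbb E\big|\mathbb E[\psi(\Delta_v)\mid X]\big|\le C(1+N)(1+V)e^{-cs}.$$

The proof follows the drift and splitting method for Markov chains [11].

*Proof.* **Step 1: exploration.** The *record* of a step consists of its mark, its $K$ signed scores, and the side on which $X$ falls. Let $H$ be spanned by $H_B$ and the functions $\varphi$ used so far. Given the records, $\mathsf W$ is a white noise conditioned on its projection $\bar{\mathsf W}$ on $H$, and $X$ is independent and uniform in the current node $A$. Write $V=\|\bar{\mathsf W}\mathbf 1_A\|^2$, and $N$ for the current number of knots.

The function $\varphi_{A,j,u}$ integrates to zero on every line parallel to axis $j$. On $A$, each earlier $\varphi$ depends only on its own coordinate. This gives:

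**(O1)** Functions $\varphi$ for different coordinates are orthogonal, so the $K$ signed scores of a step are conditionally independent. If there is no $j$-knot, all later functions for coordinate $j$ are orthogonal to the present $H$.

Each signed score has conditional mean at most $\sqrt V$ in absolute value. Its conditional variance is $\operatorname{dist}(\varphi,H)^2\le1$, and we have two lower bounds.

**(O2)** The variance is at least $2x$ if the threshold is at relative distance at least $x$ from the knots and ends of its side. It is at least $1-\rho$ if the previous cut was on another coordinate and had volume ratio $\rho$.

For the first bound, test $\varphi$ against the difference of the indicators of the two slabs of width $x$ adjacent to the threshold. This difference is orthogonal to $H$. For the second, all functions in $H$ are additive on the parent node, and the projection of $\varphi$ on the additive functions there has squared norm $\rho$.

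**Step 2: drift.** Given the mark, revealing the scores adds to $\bar{\mathsf W}$ a centered term of expected squared norm at most $K$. Then $X$ chooses each child with probability at most $\max_i\max(u_i,1-u_i)$, whose mean is some $\lambda<1$. So one step takes $V$ to a variable of mean at most $\lambda(V+K)$.

Suppose that $V\le R$, and fix $j$. We claim that, with probability at least $c_R>0$, side $j$ is cut at some $u\in[1/3,2/3]$ within two steps. Require all thresholds of both steps to lie in $[1/3,2/3]$, and $j$ to be a candidate at the second. With conditional probability at least $1/2$, we have $V\le2(R+K)$ after the first step. If $j$ did not win that step, its next score has variance at least $1/3$ by (O2). All means are bounded, so $j$ wins with probability bounded below. This proves the claim.

Such a cut removes each existing $j$-knot with probability at least $1/3$. The values $N',V'$ after two steps therefore satisfy
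$$\mathbb EV'\le\lambda V+2K,\qquad N'\le N+2K,\qquad\mathbb EN'\le\big(1-\tfrac{c_R}3\mathbf 1_{V\le R}\big)N+2K.$$
Put $\lambda_1=(1+\lambda)/2$. Choose $R$ so that $\lambda V+2K\le\lambda_1V$ for $V>R$. Then choose $\theta>0$ with $\theta(R+2K)\le c_R/6$ and $(1+2K\theta)\lambda_1<1$. For $U=N+V+\theta NV$,
$$\mathbb EU'\le\mathbb EN'+\big(1+\theta(N+2K)\big)\mathbb EV'\le\lambda_2U+C$$
with $\lambda_2<1$, as one checks separately for $V\le R$ and $V>R$. By optional stopping, for a large constant $R_1$ the hitting time $\tau$ of $\{U\le R_1\}$ satisfies $\mathbb Ee^{c\tau}\le C(1+U)$.

**Step 3: renewal.** When $U\le R_1$, we begin an *attempt* of $5d$ steps. At each step we ask the winner to have signed score in $[2,3]$. We ask all other candidates to have signed score in $[-1,1]$ and $u\in(3/4,7/8)$. The winners must follow three sweeps.

- **Sweep I.** For $j=1,\dots,d$, coordinate $j$ wins twice and leaves $X$ in an interval free of knots. All thresholds stay at relative distance at least $c$ from the knots and ends. This is possible because the number of knots is bounded.
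- **Sweep II.** For $j=1,\dots,d$, coordinate $j$ wins at $u_j\in(1/2,2/3)$ and $X$ goes left. It then wins at $u'_j\in(1/2,2/3)$ and $X$ goes right.
- **Sweep III.** In any order, each coordinate wins once at some $u\in(1/2,2/3)$, and $X$ goes left.

During sweeps II and III, all knots lie in the last quarter of their side, and every cut removes all knots of its coordinate. By (O1) and (O2), all conditional variances in the three sweeps are bounded below. Since the scores are bounded, $V$ and the conditional means stay bounded too.

Hence sweep I is completed with probability at least $c$. Given its records, the records of sweeps II and III have a density at least $c_*>0$ on the fixed set described above. If they fall in that set, declare a *success* with probability $c_*$ divided by their density, using an independent coin. An attempt then succeeds with probability at least $c$. On success, the records of sweeps II and III are uniform on their sets, independent of each other and of the earlier history.

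After a success, keep in $H$ only the functions of each coordinate $j$ that were used after $j$ won in sweep III. By (O1), the discarded functions are orthogonal to the retained ones and to all future ones. Discarding them therefore does not affect the law of future records. The new state, in coordinates relative to the current node, is a function of the records of sweep III. Their law is invariant under permutations of the coordinates. We conclude:

**(R)** On success, the records and coins from sweep III onward are independent of sweep II and of the earlier history. The law of these records is invariant under permutations of the coordinates.

Repeat the attempts, waiting for $U\le R_1$ before each. An attempt together with the following wait has a uniformly bounded exponential moment. So, for a small $c$, the time $\tau_i$ of the $i$-th success satisfies
$$\mathbb Ee^{c\tau_i}\le C^i(1+U_0),$$
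where $U_0$ is the initial value of $U$. Let $B_i$ be the node at the start of sweep III of that success. For $i=\lceil c_1s\rceil$ with $c_1$ small, (G3) gives
$$\mathbb P(|B_i|\le v)\le C(1+U_0)e^{-cs}.\tag{3}$$

**Step 4: conditioning on $X$.** Let $|g|\le1$, let $\Phi=\psi(\Delta_v)\mathbf 1_{|B_i|>v}$, and let $\tilde X$ be the center of $B_i$. Exchanging coordinates 1 and 2 in the records from $B_i$ onward reverses $\Phi$. By (R), $\mathbb E[g(\tilde X)\Phi]=0$.

Rescale the node at the start of the first successful sweep II to the unit cube. Componentwise,
$$X=a+b\xi,\qquad\tilde X=a+b\tilde\xi,\qquad a_j=u_ju'_j,\quad b_j=u_j(1-u'_j),$$
where $\xi,\tilde\xi$ are relative positions in $B_1$. They are determined by the later records. Each success shrinks every side, so $\|\xi-\tilde\xi\|_\infty\le(2/3)^{i-1}$.

Condition on the history before this sweep, and on the records and coins after it. Then $\Phi$ is a function of $b$ alone. By (R), the pairs $(a_j,b_j)$ are independent, with density $36/(a_j+b_j)$ on a fixed convex quadrilateral. For each $b_j$, this density has uniformly bounded variation in $a_j$. Translating $a$ therefore gives
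$$\big|\mathbb E[(g(X)-g(\tilde X))\Phi]\big|\le C(2/3)^i.$$
Combine this with (3), and take the supremum over $g$. ∎

#### A.3.2 Proof of Proposition 4.1 (Loss of memory)

Grow the whole tree until all cells have volume at most $e^{-s/3}$. Let $\mathcal S$ consist of the marks used, the partition, and the projections of the field on $H_B$ for all cells $B$.

Every function $\varphi$ used so far belongs to $\bigoplus_BH_B$. Given the marks, the event that a particular partition is produced thus depends only on the corresponding projections. Under white noise and given $\mathcal S$, the fields in the cells are therefore independent, with the laws assumed in Lemma A.2.

Now use the actual law of the field. By the chain rule and superadditivity, the relative entropies of the cell fields given $\mathcal S$, with respect to those laws, have expected sum at most $h$. For the cell containing $X$, the expectation is at most $he^{-s/3}$. By Pinsker's inequality, we may replace the field in that cell by the one of Lemma A.2, at a cost of $C\sqrt h\,e^{-s/6}$.

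By (G1) and (G2), this cell has depth at most $s^{29}$ and volume at least $e^{-2s/3}$, except with probability $Ce^{-cs}$. It then has $N\le Ks^{29}$ knots. Given $X$ and all marks, there are at most $(s^{29}+1)K^{s^{29}}$ possible paths of such depth. For each of them, under white noise, $V$ is a $\chi^2$ variable with at most $1+Ks^{29}$ degrees of freedom. So the event that one of them has $V>Cs^{29}$ has white-noise probability at most $e^{-s^{29}}$. By (1), its actual probability is at most $(h+1)s^{-29}$.

Outside these events, Lemma A.2 applied with $s/3$ gives the bound $Cs^{58}e^{-cs}$. ∎

#### A.3.3 Proof of Proposition 4.2 (Bounded drift)

Facts (G1)–(G3) and Lemmas 3.1 and 3.2 remain valid below an admissible start, with the same proofs and with $\Xi$ included in the recorded information.

For $1\le k\le\ell$, let $\Delta=Z(A_{k-1})-Z(A_k)$ and $s=\min(\ell-k,\lfloor\sqrt k\rfloor)$. Since $|\Delta|\le1+O_{k-1}$, this variable has uniformly exponential tails. We shall prove that
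$$\limsup_n\big\|\mathbb E[\Delta\mid\Xi,X]\big\|_1\le C(1+s)^{-28}.\tag{4}$$
The inequality $\|\cdot\|_4\le\|\cdot\|_1^{1/7}\|\cdot\|_8^{6/7}$ then bounds the $L^4$ norm by $C((1+\ell-k)^{-4}+k^{-2})$. Summing over $k$ proves the proposition.

To prove (4), we may take $s$, and hence $k$, large. Enlarge $\Xi$ by the marks and winners down to level $k+s$, and write $A=A_{k+s}$. The entropy $h$ of its data has $\mathbb Eh\le C$ for large $n$. Except with probability $Ce^{-cs}$, we have $m(A)\ge e^{k+s/2}$. Rescale $A$ to the unit cube.

**Coupling under $\Pi_A$.** As $\operatorname{diam}A\to0$ with $k$ fixed, the inputs can be coupled, with probability $1-o(1)$, to a homogeneous Poisson sample of intensity $\mu\asymp m(A)$. The contribution of $f^\star$ to the scores is uniformly $o(1)$ in probability.

Divide the cube into $\lfloor\mu^{1/(2d)}\rfloor^d$ equal cubes. In each, couple the standardized sum of the noise to a standard Gaussian by quantiles. Complete these Gaussians to a white noise $\mathsf W$ with independent randomness.

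The coupling errors $\zeta$ are independent and centered, with uniformly exponential tails. The $L^1$ form of the Berry–Esseen theorem gives $\mathbb E|\zeta|\le C\mu^{-1/4}$. By Cauchy–Schwarz, $\mathbb Ee^{t\zeta}\le\exp(Ct^2\mu^{-1/8})$ for $|t|\le c$.

A fixed box $B$ is a union of small cubes and a remainder of volume at most $C\mu^{-1/(2d)}$. Apply Chernoff's bound to the errors in the union, to both noises in the remainder, and to the number $N(B)$ of points. For some $\alpha>0$, except with probability $\exp(-\mu^c)$,
$$\Big|\mu^{-1/2}\sum_{X_i\in B}\varepsilon_i-\mathsf W(B)\Big|+\Big|\frac{N(B)}\mu-|B|\Big|\le\mu^{-\alpha},\qquad|\mathsf W(B)|\le\mu^{\alpha/10}.$$
Consequently, if both parts of a fixed cut have volume at least $e^{-3\sqrt k}$, its real and Gaussian scores differ by at most $e^{-\alpha k/3}$. The exceptional probability is at most $\exp(-e^{ck})$, once $\operatorname{diam}A$ is small enough.

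Given $X$ and the marks, a union bound extends this to all such candidates on all possible paths of at most $k$ steps. There are at most $(k+1)K^k$ such paths.

**Coupling under the actual law.** Apply the same randomized map to the actual data in $A$. The resulting field has relative entropy at most $h$ with respect to white noise. By (1), the approximation of the scores fails with probability at most $Ce^{-ck}+o(1)$.

Put $\eta=\max(2e^{-\alpha k/3},e^{-k/20})$. By (G1) and Lemma 3.2, the following hold except with probability $Ce^{-cs}$:

- the real path reaches level $k-1$ within $k$ steps;
- all its candidates have $u\in[e^{-\sqrt k},1-e^{-\sqrt k}]$;
- all its nodes of size greater than $e^{k-1}$ are $\eta$-regular.

The real and Gaussian paths then coincide down to level $k-1$. Apply Proposition 4.1 conditionally, with $v=e^k/m(A)\le e^{-s/2}$ and $\psi(x)=\max(-1,\min(1,x/s))$. The truncation costs $Ce^{-cs}$, and (4) follows. ∎

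### A.4 Proofs of Section 5 (Extra-Trees forests)

#### A.4.1 Proof of Theorem 5.1 (Shapes separate)

Let $G_\ell=Z(A_\ell)-Z(A'_\ell)$ and $\mathcal F_\ell=\sigma(\Xi_\ell,X)$. By (G2), it suffices to treat $G_0$. We approximate $G$ by a martingale, as in [9], and show that it cannot concentrate (see [7] for estimates of this kind). Below, $L$ is fixed and $n$ is large depending on $L$.

**Upper bound.** Each tree at level $\ell$, together with $\Xi_\ell$, is an admissible start, by Lemma 3.1, (G2) and Proposition 3.3. By Proposition 4.2, the martingale $\mathbb E[G_0\mid\mathcal F_\ell]$ is within $C$ of $G_\ell$ in $L^4$. Its increments are thus bounded in $L^4$, and Burkholder's inequality gives
$$\|G_0-G_L\|_4\le C\sqrt L.\tag{5}$$

**Lower bound.** We show that for each $\beta>0$ there is $\gamma>0$ such that, for all large $L$,
$$\mathbb P\big(\mathbb V[G_0\mid\mathcal F_L]<\gamma L\big)\le4\beta.\tag{6}$$

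For a box $B\ni X$, let $z(B)$ be the expected shape at level $0$ of a fresh box tree started from $B$, given the data and $X$. The two trees are independent given $\mathcal F_L$ and the data. For any integer $r$, orthogonality of martingale increments therefore gives
$$\mathbb V[G_0\mid\mathcal F_L]\ge\sum_{\ell\in\{r,2r,\dots\},\ \ell\le L}\mathbb E\big[(z(A_{\ell-r})-z(A_\ell))^2\mid\mathcal F_L\big].\tag{7}$$

Fix one term. Define a *forced* refinement of each cell $A$ of the first tree at level $\ell$: cut coordinate 1 at independent uniform positions in $[1/3,2/3]$ until all sizes are at most $e^{\ell-r}$. This takes at most $3e^r$ cuts. Let $B$ be the forced cell containing $X$.

Given the data, let $\Lambda_A$ be the density of these cuts under the real box tree, divided by their density under the forced law. It is a product over the forced cuts. The factor for a cut $(1,u)$ is at least
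$$\frac1{3d}\prod_{j\ne1}\mathrm{Leb}\{u':\text{score}(j,u')<\text{score}(1,u)\}.$$
Apply Lemma A.1 with a parameter $\beta'$. If $e^{\ell-r}\ge m_{\beta'}$ and $A$ has small diameter, then $\Lambda_A\ge c_*(\beta',r)>0$ outside an event of probability $Ce^r\beta'$ under $\Pi_A$. Choose $\beta'$ small in terms of $\beta$ and $r$. By (1), Lemma 3.1 and Proposition 3.3,
$$\mathbb P(\Lambda_{A_\ell}<c_*)\le\beta.$$

Let $\Xi^*$ consist of $\Xi_\ell$, the forced cuts, and the bits $\mathbf 1_{\Lambda_A\ge c_*}$ for all cells $A$. The forced cuts carry no further information on the data, and there is one bit per cell. Hence $I(\Xi^*;\mathcal D_n)\le Cne^{-\ell}$. With $\Xi^*$, both the original partition at level $\ell$ and the forced partition at level $\ell-r$ are admissible starts. Their constants do not depend on $r$ or $c_*$. By Proposition 4.2,
$$\big\|\mathbb E[z(B)-z(A_\ell)\mid\Xi^*,X]-(Z(B)-Z(A_\ell))\big\|_1\le C.$$

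Moreover, $|Z(B)-Z(A_\ell)|\ge r-O_\ell$. We can thus choose $r$, depending only on $\beta$, so that the conditional expectation above has absolute value at least $1$ with probability at least $1-\beta$.

Let $E_\ell$ be the event that this holds and that $\Lambda_{A_\ell}\ge c_*$. It is $\sigma(\Xi^*,X)$-measurable and has probability at least $1-2\beta$. A change of measure and Jensen's inequality show that the term in (7) is at least
$$c_*\,\mathbb E\big[\mathbf 1_{E_\ell}(z(B)-z(A_\ell))^2\mid\mathcal F_L\big]\ge c_*\,\mathbb P(E_\ell\mid\mathcal F_L).$$
For large $L$, this applies to at least $L/(2r)$ terms. By Markov's inequality, the average of their conditional probabilities is at least $1/2$ with probability at least $1-4\beta$. This proves (6).

**Conclusion.** Suppose that $\mathbb P(|G_0|\le R)\ge7\beta$ along a subsequence, for some $R,\beta>0$. By (5), (6) and Markov's inequality, for each large $L$ the following hold together with probability at least $\beta$:
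$$|G_L|\le C_\beta\sqrt L,\qquad\mathbb E[(G_0-G_L)^4\mid\mathcal F_L]\le C_\beta L^2,\qquad\mathbb V[G_0\mid\mathcal F_L]\ge\gamma L.$$
On this $\mathcal F_L$-measurable event, $G_0/\sqrt L$ has conditional second moment bounded below and fourth moment bounded above. By the Paley–Zygmund and Markov inequalities, there is $a>0$, independent of $L$, such that
$$\mathbb P\big(a\sqrt L\le|G_0|\le\sqrt L/a\big)\ge a\beta$$
for all large $n$ in the subsequence. Choose finitely many values of $L$, more than $1/(a\beta)$ of them, for which these intervals are disjoint. The probabilities sum to more than one, a contradiction. ∎

#### A.4.2 Proof of Corollary 5.2 (Weights spread out)

If $|G_\ell|>2\log R$, then along coordinate 1 or 2 one cell is $R$ times shorter than the other. A common training point must then lie in the wider cell, at relative distance at most $1/R$ from $X$ along that coordinate. As in (2), the expected number of such points is at most $2e^\ell/R$ for each cell and coordinate. Let $n\to\infty$ and then $R\to\infty$.

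The expected sum of squared weights equals $\mathbb E\sum_iW_{ni}(X,\Theta)W_{ni}(X,\Theta')$. This is at most the probability that the two leaves share a point. By Lemma 3.2 and the first claim, that probability is at most $Ce^{-c\ell}+o(1)$ for every $\ell$. ∎

#### A.4.3 Proof of Theorem 5.3 (Consistency)

For $K=1$, the weights do not depend on the responses. The bias vanishes by Lemma 3.2 and Proposition 3.3, and the variance by Corollary 5.2. A single tree has bounded risk, which gives the term $C/M$. We turn to general $K$ and symmetric noise.

Let $\mathsf e,\mathsf e'$ be the prediction errors at $X$ of two Extra-Trees with independent draws. By Lemma 3.2 and (2),
$$\mathbb P(|\mathsf e|>2\|f^\star\|_\infty+y)\le Ce^{-c\ell}+e^\ell\,\mathbb P(|\varepsilon|>y)$$
for every $\ell$, the case $\ell>\log n$ being a union bound. Taking $\ell$ to be a small multiple of $y$ shows that $\mathsf e$ has exponential tails, uniformly in $n$. This gives the term $C/M$.

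The risk of the infinite forest is $\mathbb E[\mathsf e\mathsf e']$. By the tail bound, it suffices to show that
$$\mathbb E[\psi(\mathsf e)\psi(\mathsf e')]\to0\tag{8}$$
for every bounded, odd, Lipschitz function $\psi$.

**Choice of a cell.** We choose, in this order, a large $a$, a small $\delta$, a large level $\ell_1$ and a much larger level $\ell_3$. Then $n\to\infty$. Put
$$\kappa=\delta^{K+1},\qquad w=\lceil a/\kappa\rceil,\qquad\ell_2=\ell_1+w.$$
The *window* consists of bands $\ell_1+1,\dots,\ell_2$.

A step of the first box tree is *thin* if all its candidates have $u\in[\delta,2\delta]$ and $X$ goes left. Given the data and the past, this has probability between $\kappa$ and $2\kappa$. By (G3), the window contains a thin step except with probability $Ce^{-ca}$.

Let $A$ be the node of the first such step and $B$ its left child. The *flip* replaces $\varepsilon_i$ by $-\varepsilon_i$ for all $X_i\in B$, and keeps the inputs and all random draws. We show that, with high probability, it changes no cut on the path of either tree.

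**(i) The cut at $A$.** Fix a box $A$ of small diameter with size in the window, and a mark with all $u_k\in[\delta,2\delta]$. Let $B_1,\dots,B_K$ be the left parts and $T_1,\dots,T_K$ the signed scores. Work under $\Pi_A$. For $\ell_1$ large, with probability at least $1-\delta$, the numbers of points in $A$, in the $B_k$ and in their pairwise intersections are within a factor 2 of their means.

Condition on such inputs, and flip the noise in $B_k$.

- For $k'\ne k$, the score $T_{k'}$ changes by a centered variable of variance at most $C\delta$, since $B_k$ holds a fraction at most $C\delta$ of the points on each side of cut $k'$.
- The score $T_k$ becomes $-T_k$, plus twice the contributions of $f^\star$ and of the noise outside $B_k$. The first is $o(1)$ as $\operatorname{diam}A\to0$. The second is centered with variance at most $C\delta$.

So all absolute scores change by at most $\delta^{1/4}$, except with probability $C\delta^{1/2}$.

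By the central limit theorem and (O1), $(T_1,\dots,T_K)$ is close in law to a standard Gaussian vector when $\ell_1$ is large and the diameter is small. The absolute scores are then more than $2\delta^{1/4}$ apart, except with probability $C\delta^{1/4}$. Finally, Kolmogorov's maximal inequality gives, except with probability $C\delta^{1/5}$,
$$\Big|\sum_{X_i\in B_k\cap S}\varepsilon_i\Big|\le\delta^{-1/10}\sqrt{m(B_k)}\quad\text{for all }k\text{ and all axis-aligned half-spaces }S.\tag{9}$$

Say that the mark *fails* if (9) is false or if flipping some $B_k$ changes the winner. By Markov's inequality, outside an event $E_A$ with $\Pi_A(E_A)\le C\delta^{1/10}$, at most a fraction $\delta^{1/10}$ of these marks fail. By Lemma 3.1(3), (G1) and Proposition 3.3, some thin step in the window fails with probability at most
$$C\kappa w\big(\delta^{1/10}+(\log1/\delta)^{-1/2}\big)+o(1)\le Ca(\log1/\delta)^{-1/2}+o(1).$$

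**(ii) Ancestors of size at most $e^{\ell_3}$.** Let $\tilde A$ be a strict ancestor of $A$ lying $i\ge0$ bands above it, and put $\eta_i=(\delta e^{-i})^{1/20}$. If $\tilde A$ is $\eta_i$-regular and (9) holds, the flip changes each of its scores by at most
$$4\delta^{-1/10}\sqrt{\frac{m(B)}{\eta_i\,m(\tilde A)}}\le10\,\eta_i^{15/2}<\eta_i/2.$$
Its winner is then unchanged.

Lemma 3.2 applies with $\eta_i$ as soon as $e^{-\ell_1}\le\delta$. For each band $t$ of the window, the expected number of path nodes in band $t+i\le\ell_3$ that are not $\eta_i$-regular is at most $C\eta_i^{1/20}$. After any such node, the conditional expected number of thin steps in band $t$ is at most $C\kappa$, by (G1). The probability that a thin step in the window has such an ancestor is thus at most
$$C\kappa w\sum_{i\ge0}\eta_i^{1/20}\le Ca\,\delta^{1/400}.$$

**(iii) Nodes of size greater than $e^{\ell_3}$, in both trees.** Except with probability $Ce^{-c\ell_3}$, all these path nodes are regular. At such a node of size $m$, the scores are more than $m^{-1/20}$ apart. The flip changes each by at most
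$$2m^{-19/40}\sum_{X_i\in A_{\ell_2}}|\varepsilon_i|.$$
By (2), the sum has mean at most $e^{\ell_2}$. So no winner changes, with probability tending to one as $\ell_3\to\infty$.

**(iv) The rest of the second tree.** By Corollary 5.2, with probability tending to one, $A'_{\ell_3}$ contains no training point of $B\subset A_{\ell_3}$. The data in $A'_{\ell_3}$ are then untouched.

**(v) The subtree below $B$.** Consider a set of points divided into two groups in two different ways. The two signed scores are linear forms that are neither equal nor opposite. Since the noise is atomless, their noise parts almost surely have different absolute values.

In a Poisson box of size at most $e^{\ell_2}$, the number of points is tight. As the diameter tends to zero, with probability tending to one, all these comparisons, over all subsets of points, are decided by the noise parts alone. They then have the same outcome for the responses $f^\star(X_i)+\varepsilon_i$ and $f^\star(X_i)-\varepsilon_i$. By (1), Lemma 3.1 and Proposition 3.3, the same holds in $A_{\ell_2}$.

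Candidates that produce the same two groups tie both before and after the flip. Hence the Extra-Tree grown from $B$ is unchanged.

**Cancellation.** By Lemma 3.2, except with probability $Ce^{-c\ell_1}$, the two Extra-Trees follow their box trees down to $B$ and $A'_{\ell_3}$. Given the paths, this property depends only on the inputs and marks, so the flip preserves it.

Let $\beta>0$. By (i)–(v), the parameters can be chosen so that, for large $n$, the following hold with probability at least $1-\beta$:

- the cell $B$ exists, and the flip preserves the path to it;
- the flip leaves $\mathsf e'$ unchanged;
- the flip turns $\mathsf e$ into a value within $2\operatorname{osc}_Bf^\star\le\beta$ of $-\mathsf e$.

Condition on $X$, the inputs and all random draws. For each possible path $\pi$ that ends with its first thin step in the window, the final box is now deterministic. The flip $\mathsf T_\pi$ in that box preserves the law of the noise, by symmetry.

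Let $F_\pi$ be the event that the first box tree follows $\pi$ both before and after $\mathsf T_\pi$. These events are disjoint, and each is invariant under its own flip. With $\Psi=\psi(\mathsf e)\psi(\mathsf e')$, this gives
$$\mathbb E\sum_\pi\mathbf 1_{F_\pi}\Psi=\frac12\,\mathbb E\sum_\pi\mathbf 1_{F_\pi}\big(\Psi+\Psi\circ\mathsf T_\pi\big).$$
With probability at least $1-\beta$, some $F_\pi$ occurs and $|\Psi+\Psi\circ\mathsf T_\pi|\le C_\psi\beta$. Since $\Psi$ is bounded, $|\mathbb E\Psi|\le C_\psi\beta$ for all large $n$. This proves (8) and the theorem. ∎
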